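\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\db}{\bar\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\tfrac1n}

\title{High-Dimensional Errors-in-variables Models with Unknown Error Variances: Optimal Rates at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $s$-sparse linear regression when the design is observed with zero-mean errors that are bounded by $\db$ and have unknown variances. Belloni, Rosenbaum and Tsybakov obtained the $\ell_q$-rate $s^{1/q}\{\sqrt{(\log p)/n}\,(1+|\theta^*|_2)+\db^2|\theta^*|_\infty\}$ under a sensitivity assumption and a side condition that forces $s\lesssim\min\{\db^{-2},\sqrt{n/\log p}\}$. We keep the sensitivity assumption and drop the side condition. The rate remains attainable in polynomial time for $q=1$ and, when the errors are independent, for $q=2$. For $1<q<2$ no estimator attains it, and the exact worst-case loss is a factor $\db^{-2(q-1)/(q+1)}$. For $2<q\le\infty$ and independent errors, the rate is attained at every noise level if $s^{1-1/q}\lesssim\sqrt{n/\log p}$. When $p\ge2n$, the sensitivity assumption itself implies this inequality up to a factor $\sqrt{\log p}$. A minimax lower bound shows that every term of our rate is needed.
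\end{abstract}

\section{Introduction}

Consider the linear model with a noisy design,
\[
y=X\theta^*+\xi,\qquad Z=X+W .
\]
The data are $y\in\R^n$ and the $n\times p$ matrix $Z$. The design $X$ is unknown, $\xi$ and $W$ are random, and $\theta^*\in\R^p$ has at most $s$ non-zero components. We fix $\e\in(0,1)$ and write $\mu=\sqrt{\log(2p/\e)/n}$.

If one only knows that $|W|_\infty\le\db$, the MU selector of \cite{RT1} has $\ell_q$-error of order $s^{1/q}\{\mu+(\db+\db^2)|\theta^*|_1\}$. If $W$ has mean zero and its variances are known with accuracy $\mu$, the conic estimator of \cite{BRTconic} has error of order $s^{1/q}\mu(1+|\theta^*|_2)$ when $s\mu$ is small.

Belloni, Rosenbaum and Tsybakov \cite{BRT} treat the intermediate case of bounded zero-mean errors with unknown variances. Their Theorem~1 gives, with high probability,
\begin{equation}\label{old}
|\hat\theta-\theta^*|_q\le Cs^{1/q}r_0,\qquad r_0=\mu(1+|\theta^*|_2)+\db^2|\theta^*|_\infty .
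\end{equation}
It assumes the sensitivity bound $\kappa_q(s,u)\ge c_0s^{-1/q}$ for some $u>1$, and the side condition
\begin{equation}\label{side}
\db^2+\mu\le c\,\kappa_1(s,u).
\end{equation}
Since $\kappa_1(s,u)\lesssim1/s$ (Lemma~\ref{design}), condition \eqref{side} forces both $s\db^2\lesssim1$ and $s^2\log p\lesssim n$. Without it, the bound of \cite{BRT} has $|\theta^*|_1$ in place of both norms in $r_0$, which can cost a factor $s$.

The later self-normalized estimator of \cite{BKR} needs a condition of the same type as \eqref{side}. Larger sparsities are covered in \cite{LW,RZ}, for $q\le2$, sub-gaussian random designs, and an error covariance that is known or accurately estimated. For such designs, \cite{CC} also considers the case where only an upper bound on the covariance is known. The paper \cite{H} compares ridge-penalized least squares on $Z$ with its population version. To our knowledge, it was not known whether \eqref{side} is necessary, or whether the term $\db^2|\theta^*|_\infty$ is optimal.

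The purpose of this paper is to find out what remains of \eqref{old} when \eqref{side} is dropped and no assumption on $X$ is added. We prove that \eqref{old} holds after multiplication by the following factors.
\begin{center}
\begin{tabular}{l|l|l|l}
Norm & Factor & Errors $W$ & Theorem\\ \hline
$1\le q\le\infty$ & $1+s\db\mu$ & as in \cite{BRT} & \ref{conic}\\
$q=1$ & $1$ & as in \cite{BRT} & \ref{conic}\\
$1<q<2$ & $\db^{-2(q-1)/(q+1)}$, which is sharp & as in \cite{BRT} & \ref{conic}, \ref{fail}\\
$q=2$ & $1$ & independent entries & \ref{net}\\
$2<q\le\infty$ & $1+s^{1-1/q}\mu$ & independent entries & \ref{net}
\end{tabular}
\end{center}
For independent errors and $q\in[1,2]$ this settles the question: the side condition can be removed if and only if $q=1$ or $q=2$. If $p\ge2n$, the last factor is always $O(\sqrt{\log(2p/\e)})$. We do not know whether it can be removed entirely, or whether the last two lines hold for dependent entries. Our estimators use $s$ and $c_0$, but no norm of $\theta^*$. Some knowledge of $s$ is unavoidable once \eqref{side} is dropped (Remark~\ref{adapt}).

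Section~\ref{sec:ass} sets out the assumptions and two preliminary lemmas. Sections~\ref{sec:conic} and~\ref{sec:net} analyze the two estimators, and Section~\ref{sec:low} gives the lower bounds. The lemmas are proved in the appendix.

\section{Notation, assumptions, and preliminary lemmas}\label{sec:ass}

\subsection{Notation}
We write $|\cdot|_q$ for the entrywise $\ell_q$-norm, $q'$ for the conjugate exponent, and $M=s^{1/q}$. The vector $v_J$ equals $v$ on $J$ and zero elsewhere. On $\R^n$ we set $\langle a,a'\rangle=a^Ta'/n$ and $\|a\|^2=\langle a,a\rangle$. The columns of $X$ are $X_j$, and likewise for $W$ and $Z$. A variable $V$ is $\gamma$-sub-gaussian if $\E e^{tV}\le e^{\gamma^2t^2/2}$ for all $t$. A vector is $\gamma$-sub-gaussian if its inner product with every unit vector is. The constants $c,C$, and those hidden in $\lesssim$, depend only on the numbers $c_0$ and $u$ below.

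\subsection{Design matrix}
Let $\Psi=X^TX/n$ and $C_J(u)=\{v:|v_{J^c}|_1\le u|v_J|_1\}$. The $\ell_q$-sensitivity \cite{GT} is
\[
\kappa_q(s,u)=\min\{|\Psi v|_\infty:\ |J|\le s,\ v\in C_J(u),\ |v|_q=1\}.
\]
\begin{itemize}
\item[(A1)] \emph{$X$ is deterministic, $\max_j\|X_j\|\le1$, and $\kappa_q(s,u)\ge c_0s^{-1/q}$ for some $u>1$ and $c_0>0$.}
\end{itemize}
This assumption concerns only a cone, but it has consequences on all of $\R^p$.

\begin{lemma}\label{design}
Assume (A1). For all $v\in\R^p$ and $|J|\le s$:
\begin{itemize}
\item[(i)] $u|v_J|_1-|v_{J^c}|_1\lesssim\sqrt s\,\|Xv\|$;
\item[(ii)] $|v|_q\lesssim M(|\Psi v|_\infty+|v|_1/s)$;
\item[(iii)] $v=\Psi\omega_v+e_v$ for some vectors with $|\omega_v|_1\lesssim M|v|_{q'}$ and $|e_v|_\infty\lesssim M|v|_{q'}/s$.
\end{itemize}
Moreover, $\kappa_1(s,u)\le2u/s$. If $p\ge2n$, then $s^{1-1/q}\lesssim\sqrt n$.
\end{lemma}

\subsection{Disturbances}
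\begin{itemize}
\item[(A2)] \emph{The $\xi_i$ are independent, zero-mean and $\sigma$-sub-gaussian, with $\sigma>0$.}
\item[(A3)] \emph{The rows of $W$ are independent, zero-mean and $\sigma_*$-sub-gaussian, with uncorrelated components. The matrix $W$ is independent of $\xi$.}
\item[(A4)] \emph{$|W|_\infty\le\db$ almost surely, with $\db>0$.}
\end{itemize}
These are the assumptions of \cite{BRT}, where uncorrelatedness enters through the stochastic lemmas quoted from earlier work; see (A3) in \cite{BRTconic}. Let $D=\E W^TW/n$, a diagonal matrix. The next two assumptions are used only where stated.
\begin{itemize}
\item[(A5)] \emph{A diagonal statistic $\widehat D$ satisfies $\Prob(|\widehat D-D|_\infty>b)\le\e$, with $b>0$.}
\item[(A6)] \emph{The entries of $W$ are independent.}
\end{itemize}
Assumption (A4) implies (A5) with $\widehat D=0$ and $b=\db^2$. Under (A4) and (A6) we may take $\sigma_*=\db$, by Hoeffding's lemma.

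We assume throughout that $\sigma_*,\db,b,\mu\le1$. This costs nothing in the comparison with \eqref{old}. The bounds on $\|X_j\|$ and $\sigma_*$ amount to rescaling $Z$, and the zero estimator satisfies \eqref{old} if $\mu>1$ or $\db>1$. Our rates are expressed through
\[
r(\theta)=\mu(\sigma+\sigma_*|\theta|_2)+b|\theta|_\infty,\qquad r=r(\theta^*).
\]
When $b=\db^2$ we have $r\le(1\vee\sigma)r_0$.

\subsection{Bounds on the stochastic error terms}
Put $\zeta=y-Z\theta^*=\xi-W\theta^*$. Set $\eta=\db\mu$ if (A4) holds, and $\eta=\sigma_*\mu$ otherwise.

\begin{lemma}\label{stoch}
Assume (A1)--(A3). With probability at least $1-\e$, for all $\omega,v\in\R^p$,
\begin{align}
\mu\|\zeta\|+|\fn X^T\zeta|_\infty+|\fn W^T\zeta+D\theta^*|_\infty&\lesssim\mu(\sigma+\sigma_*|\theta^*|_2),\label{s1}\\
|\fn Z^TZ-\Psi-D|_\infty&\lesssim\eta,\label{s2}\\
|\langle X\omega,Wv\rangle|&\lesssim\sigma_*\mu\,(\|X\omega\|\,|v|_1+|\omega|_1|v|_2),\label{s3}\\
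\big|\|Wv\|^2-v^TDv\big|&\lesssim\sigma_*^2(\mu|v|_1|v|_2+\mu^2|v|_1^2).\label{s4}
\end{align}
\end{lemma}

\section{A rescaled conic selector}\label{sec:conic}

Let $\Theta$ be a closed convex set containing $\theta^*$, possibly $\R^p$. Let $(\hat\theta,\hat t)$ solve the convex program
\begin{equation}\label{prog}
\min\big\{|\theta|_1+Kt:\ \theta\in\Theta,\ |\fn Z^T(y-Z\theta)+\widehat D\theta|_\infty\le C_1t,\ r(\theta)\le t\big\},\qquad K=C_2s .
\end{equation}
Here $C_1$, and then $C_2$, are large enough constants. This is a variant of the selectors of \cite{BRT}. The change is that the width $t$ of the constraint is penalized with a weight of order $s$.

\begin{theorem}\label{conic}
Let (A1)--(A3) and (A5) hold, with $1\le q\le\infty$, and let $\theta^*$ be $s$-sparse. With probability at least $1-2\e$,
\begin{equation}\label{t1a}
|\hat\theta-\theta^*|_1\lesssim sr,\qquad |\hat\theta-\theta^*|_q\lesssim s^{1/q}r\,(1+s\eta),\qquad \|X(\hat\theta-\theta^*)\|^2\lesssim sr^2(1+s\sigma_*^2\mu^2).
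\end{equation}
If $q\le2$, then on the same event
\begin{equation}\label{t1b}
|\hat\theta-\theta^*|_q\lesssim s^{1/q}r\,b^{-(q-1)/(q+1)}.
\end{equation}
\end{theorem}

\begin{proof}
We work on the event where Lemma~\ref{stoch} applies and $|\widehat D-D|_\infty\le b$. Let $J$ be the support of $\theta^*$. Put $\Delta=\hat\theta-\theta^*$, $\widehat\Psi=\fn Z^TZ-\widehat D$ and $T=\hat t+r$.

\emph{Step 1: basic relations.} By \eqref{s1}, the pair $(\theta^*,r)$ is feasible for \eqref{prog}. Hence
\begin{equation}\label{b1}
K\hat t+|\Delta_{J^c}|_1\le|\Delta_J|_1+Kr,\qquad\text{and so}\qquad T\le2r+|\Delta|_1/K .
\end{equation}
Feasibility of both pairs also gives
\begin{equation}\label{b2}
|\widehat\Psi\Delta|_\infty\le C_1T,\qquad \sigma_*\mu|\Delta|_2+b|\Delta|_\infty\le T .
\end{equation}
We have
\[
\|X\Delta\|^2=\Delta^T\widehat\Psi\Delta-2\langle X\Delta,W\Delta\rangle-(\|W\Delta\|^2-\Delta^TD\Delta)+\Delta^T(\widehat D-D)\Delta .
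\]
Apply \eqref{s3}, \eqref{s4} and \eqref{b2}, and absorb the term containing $\|X\Delta\|$ into the left side. This yields
\begin{equation}\label{b3}
\|X\Delta\|^2\lesssim T|\Delta|_1+\sigma_*^2\mu^2|\Delta|_1^2 .
\end{equation}

\emph{Step 2: proof of \eqref{t1a}.} Since $u>1$, Lemma~\ref{design}(i) and \eqref{b1} give $|\Delta|_1\lesssim\sqrt s\|X\Delta\|+Kr$. Therefore, with a constant $C$ that does not depend on $C_2$,
\[
|\Delta|_1^2\le C\big\{sr|\Delta|_1+(C_2^{-1}+s\sigma_*^2\mu^2)|\Delta|_1^2+K^2r^2\big\}.
\]
Fix $C_2\ge4C$. If $s\sigma_*^2\mu^2\le1/(4C)$, it follows that $|\Delta|_1\lesssim sr$. Otherwise $|\theta^*|_1\le\sqrt s|\theta^*|_2\lesssim sr$, and $|\hat\theta|_1\le|\theta^*|_1+Kr$ gives the same conclusion. In both cases $T\lesssim r$.

The prediction bound now follows from \eqref{b3}. By \eqref{s2} and \eqref{b2}, $|\Psi\Delta|_\infty\lesssim r(1+s\eta)$. Lemma~\ref{design}(ii) then gives the $\ell_q$-bound.

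\emph{Step 3: proof of \eqref{t1b}.} We may assume $1<q\le2$ and $Q=|\Delta|_q>0$. If $s\sigma_*^2\mu^2>1$, then \eqref{b2} gives $|\Delta|_2\lesssim\sqrt s\,r$. Interpolation with the $\ell_1$-bound gives $Q\lesssim Mr$.

Otherwise $\|X\Delta\|\lesssim\sqrt s\,r$. Let $v_j=\operatorname{sign}(\Delta_j)(|\Delta_j|/Q)^{q-1}$. Then $|v|_{q'}=1$ and, by \eqref{b2}, $|v|_\infty\lesssim\{r/(bQ)\}^{q-1}$. Lemma~\ref{design}(iii) gives
\[
Q=\langle X\omega_v,X\Delta\rangle+e_v^T\Delta\lesssim\sqrt s\,r\|X\omega_v\|+Mr,\qquad
\|X\omega_v\|^2=\omega_v^T(v-e_v)\lesssim M|v|_\infty+M^2/s .
\]
Since $s=M^q$, the ratio $x=Q/(Mr)$ satisfies $x\lesssim1+(bx)^{-(q-1)/2}$. As $b\le1$, this implies $x\lesssim b^{-(q-1)/(q+1)}$.
\end{proof}

Under the assumptions of Theorem~1 in \cite{BRT}, the bound \eqref{old} therefore holds for every $q$ as soon as $s\db\mu\lesssim1$. The restriction $s\db^2\lesssim1$ has disappeared. In the same way, Theorem~\ref{conic} removes the restriction $sb\lesssim1$ from Theorem~2 of \cite{BRT}, which concerns a pilot estimator of $D$.

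\begin{remark}[The sparsity must be supplied]\label{adapt}
For $q<\infty$, no estimator satisfies \eqref{old} for all $s$ at once without a side condition. To see this, let $\db$ be small, $k=\lceil\db^{-2q}\rceil$, and $n\to\infty$. Take $F,V_1,\dots,V_k\in\R^n$ with $\|F\|^2=1/4$, $V_j\perp F$ and $\langle V_j,V_l\rangle=(1_{\{j=l\}}-1/k)/4$. Set $y=X_0=F$ and $X_j=F/(4u)+V_j$. Add independent symmetric errors $\pm\db$ to column $0$ only.

The data then follow a model with $s=1$ and $\theta^*=(1,0,\dots,0)$. It satisfies (A1), because $\Psi$ has diagonal entries at least $1/8$ and off-diagonal entries at most $1/(16u)$ in modulus.

The data also follow the model with design $Z$, no errors, $s=k$ and $\theta^*=(0,4u/k,\dots,4u/k)$. To check (A1), suppose that the limit of $Z^TZ/n$ maps $v$ into $[-1,1]^{k+1}$, and let $a$ be the mean of $v_1,\dots,v_k$. Averaging rows $1,\dots,k$ gives $|v_0+ka/(4u)|\lesssim1$. Row $0$ then gives $|v_0|\lesssim\db^{-2}$, and row $j$ gives $|v_j-a|\lesssim1$. So $|v|_q\lesssim k^{1/q}$.

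In both models the right side of \eqref{old} is $O(\db^2)+o(1)$, while the two parameters are at distance at least $1$.
\end{remark}

\section{The clipped elastic net}\label{sec:net}

In this section we assume (A4) and (A6), so that
\[
r=\mu(\sigma+\db|\theta^*|_2)+\db^2|\theta^*|_\infty .
\]
Put $\rho=16\db^2$. For $\lambda$ in the grid $\{2^i\sigma\mu:i=0,1,\dots\}$, compute the elastic net \cite{ZH}
\[
\tilde\theta_\lambda=\arg\min_\theta\big\{\tfrac12\|y-Z\theta\|^2+\tfrac\rho2|\theta|_2^2+\lambda|\theta|_1\big\}.
\]
Let $\hat\theta_\lambda$ be obtained by projecting each coordinate of $\tilde\theta_\lambda$ onto $[-\lambda/\rho,\lambda/\rho]$. Both vectors vanish once $\lambda\ge|\fn Z^Ty|_\infty$.

We choose $\lambda$ by Lepski's rule \cite{L}. Let $L=C_3(M+s\mu)$, with $C_3$ large enough. Let $\hat\lambda$ be the smallest grid point $\lambda$ such that $|\hat\theta_\lambda-\hat\theta_{\lambda'}|_q\le2L\lambda'$ for all grid points $\lambda'\ge\lambda$. The estimator is $\hat\theta=\hat\theta_{\hat\lambda}$.

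\begin{theorem}\label{net}
Let (A1)--(A4) and (A6) hold, with $2\le q\le\infty$, and let $\theta^*$ be $s$-sparse. If $s\mu^2\le1$, then with probability at least $1-2\e$,
\begin{equation}\label{t2}
|\hat\theta-\theta^*|_q\lesssim s^{1/q}(1+s^{1-1/q}\mu)\big\{\mu(\sigma+\db|\theta^*|_2)+\db^2|\theta^*|_\infty\big\}.
\end{equation}
\end{theorem}

For $q=2$, the factor $1+s^{1-1/q}\mu$ is at most $2$. In the excluded case $s\mu^2>1$, the zero estimator has error at most $|\theta^*|_2\le\sqrt s\,r_0\le s\mu r_0$. The last two lines of the table in the introduction therefore hold for all $s$.

\begin{proof}
We work on the event of Lemma~\ref{stoch} and on one further event, defined in Step~2. Let $\lambda^*$ be the smallest grid point that is at least $C_4r$, where $C_4\ge16$ is a large constant. We show that
\begin{equation}\label{goal}
|\hat\theta_\lambda-\theta^*|_q\le L\lambda\qquad\text{for all grid points }\lambda\ge\lambda^* .
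\end{equation}
This gives $\hat\lambda\le\lambda^*$ and $|\hat\theta-\theta^*|_q\le3L\lambda^*\le6C_4Lr$, which is \eqref{t2}.

It suffices to prove \eqref{goal} for $q<\infty$. Indeed, (A1) for $q=\infty$ implies (A1) for every finite $q$ with constant $c_0/(1+u)$. Neither our constants nor our events depend on $q$, so we can let $q\to\infty$.

Fix $\lambda\ge\lambda^*$. Write $\tilde\theta=\tilde\theta_\lambda$, $\Delta=\tilde\theta-\theta^*$, $\tilde\zeta=y-Z\tilde\theta=\zeta-Z\Delta$ and $\tau=\lambda/\rho$. Note that $\tau\ge|\theta^*|_\infty$. The optimality condition is
\begin{equation}\label{kkt}
\fn Z^T\tilde\zeta=\rho\tilde\theta+\lambda z,\qquad z\in\partial|\tilde\theta|_1 .
\end{equation}

\emph{Step 1: preliminary bounds.} Let $J$ be the support of $\theta^*$, and put $\mathcal E^2=\|Z\Delta\|^2+\rho|\Delta|_2^2$. By \eqref{s1}, $|\fn Z^T\zeta-\rho\theta^*|_\infty\lesssim r$. Multiplying \eqref{kkt} by $\Delta$ gives
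\[
\mathcal E^2\le Cr|\Delta|_1+\lambda(|\Delta_J|_1-|\Delta_{J^c}|_1).
\]
For large $C_4$, it follows that $\Delta\in C_J((1+u)/2)$ and $\mathcal E^2\le2\lambda|\Delta|_1$.

On this cone $\mu|\Delta|_1\lesssim|\Delta|_2$, because $s\mu^2\le1$. So \eqref{s4} gives $\|W\Delta\|\lesssim\db|\Delta|_2$, and hence $\|X\Delta\|\lesssim\mathcal E$. By Lemma~\ref{design}(i), $|\Delta|_1\lesssim\sqrt s\,\mathcal E$. We conclude that
\begin{equation}\label{pre}
|\Delta|_1\lesssim s\lambda,\qquad\mathcal E\lesssim\sqrt s\,\lambda .
\end{equation}

\emph{Step 2: removing the noise from one column.} We claim that, for all $j$,
\begin{equation}\label{loo}
|\langle W_j,\tilde\zeta\rangle|\le C\lambda+\tfrac\rho2|\Delta_j| .
\end{equation}
If $s\db^2\le1$, this follows from $|\langle W_j,\tilde\zeta\rangle|\le Cr+\db\|Z\Delta\|$ and \eqref{pre}. If $s\db^2>1$, then $|\theta^*|_1\le s^2r$. In that case, for $\lambda\ge Cs^2r$, we have $\tilde\theta=0$ and $\|Z\Delta\|\le2|\theta^*|_1\lesssim\lambda$, so the same inequality applies. There remain $O(\log2s)$ deterministic values of $\lambda$.

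For these we use a leave-one-out argument in the spirit of \cite{EK,JM}. Let $Z'$ be $Z$ with $W_j$ replaced by zero. Let $\theta'$ be the elastic net computed from $(y,Z')$, and put $\zeta'=y-Z'\theta'$. Then $\zeta'$ is independent of $W_j$. By the inequalities of Hoeffding and Cauchy--Schwarz, with probability at least $1-\e$, for all $j$ and all the remaining $\lambda$,
\[
|\langle W_j,\zeta'\rangle|\le\db\min(1,C\mu)\,\|\zeta'\| .
\]
Set $t=\langle W_j,\tilde\zeta\rangle$, $d=\tilde\theta-\theta'$ and $f=\tilde\zeta-\zeta'=-Z'd-W_j\tilde\theta_j$. Subtract the two optimality conditions and multiply by $d$. Monotonicity of the subdifferential gives
\[
\rho|d|_2^2\le\langle Z'd,f\rangle+d_jt=-\|f\|^2-\tilde\theta_j\langle W_j,f\rangle+d_jt .
\]
Thus $\|f\|^2\le\db|\tilde\theta_j|\|f\|+t^2/(4\rho)$, and so $\|f\|\le\db|\tilde\theta_j|+|t|/(8\db)$. Consequently
\[
|t|\le C\db\mu\|\tilde\zeta\|+2\db\|f\|\le C\db\mu\|\tilde\zeta\|+2\db^2|\tilde\theta_j|+|t|/4 .
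\]
By \eqref{s1} and \eqref{pre}, $\mu\|\tilde\zeta\|\lesssim\lambda$. Also $\db^2|\theta_j^*|\le\lambda$. This proves \eqref{loo}.

\emph{Step 3: a dual inequality.} By \eqref{kkt} and \eqref{loo}, there are numbers $B_j\in[\rho/2,3\rho/2]$ such that $|\langle X_j,\tilde\zeta\rangle-B_j\Delta_j|\lesssim\lambda$. Let $I=\{j:|\Delta_j|>\tau\}$, and define $h_j=B_j\Delta_j1_{\{j\in I\}}$. Since $\tilde\zeta=\zeta-X\Delta-W\Delta$, we get from \eqref{s1} that
\[
|\Psi\Delta+h+\fn X^TW\Delta|_\infty\lesssim\lambda .
\]
By \eqref{s3} and \eqref{pre}, $|\langle X\omega,W\Delta\rangle|\lesssim\lambda(\db s\mu\|X\omega\|+|\omega|_1)$ for all $\omega$. Lemma~\ref{design}(iii) now gives, for every $v\in\R^p$,
\begin{equation}\label{dual}
v^T\Delta=\omega_v^T\Psi\Delta+e_v^T\Delta\le CM\lambda|v|_{q'}-\omega_v^Th+C\lambda\db s\mu\|X\omega_v\| .
\end{equation}

\emph{Step 4: there are few large coordinates.} Put $k=\rho\,h^T\Delta/\lambda^2$. The definitions and \eqref{pre} give
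\[
|I|\le2k,\qquad|h|_1\le k\lambda,\qquad|h|_2^2\le\tfrac32k\lambda^2,\qquad k\lesssim s .
\]
Because $q\ge2$, the exponent $q'$ lies in $[1,2]$, and interpolation yields
\begin{equation}\label{hq}
|h|_{q'}\le2\lambda k^{1-1/q},\qquad\text{hence}\qquad M|h|_{q'}/s\lesssim\lambda .
\end{equation}
Take $v=h$ in \eqref{dual}. We have $\omega_h^Th=\|X\omega_h\|^2+\omega_h^Te_h$, and $|\omega_h^Te_h|\lesssim M\lambda|h|_{q'}$ by \eqref{hq}. Maximizing the right side of \eqref{dual} over $\|X\omega_h\|$ gives
\[
k\lesssim\rho Mk^{1-1/q}+(\rho s\mu)^2 .
\]
Either $k=0$ or $k\ge1/2$, so $k^{1/q}\le2\sqrt k$. It follows that $k^{1/q}\lesssim\rho(M+s\mu)$, that is,
\begin{equation}\label{few}
\tau k^{1/q}\lesssim(M+s\mu)\lambda .
\end{equation}

\emph{Step 5: the other coordinates.} We show that $Q=|\Delta_{I^c}|_q\lesssim(M+s\mu)\lambda$. By \eqref{few}, we may assume $Q\ge\max(\tau k^{1/q},M\lambda)$. Let $v_j=\operatorname{sign}(\Delta_j)(|\Delta_j|/Q)^{q-1}1_{\{j\notin I\}}$. Then
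\[
v^T\Delta=Q,\qquad|v|_{q'}=1,\qquad|v|_\infty\le\min\{1,(\tau/Q)^{q-1}\}\le\tau/Q .
\]
By the symmetry of $\Psi$, $\omega_v^Th=v^T\omega_h-e_v^T\omega_h+\omega_v^Te_h$. Together with \eqref{hq}, this gives
\[
|\omega_v^Th|\lesssim M\lambda(\tau k^{1/q}/Q)^{q-1}+M\lambda\lesssim M\lambda .
\]
Since $M^2\le s$, we also have
\[
\db^2\|X\omega_v\|^2\lesssim\db^2(M|v|_\infty+M^2/s)\lesssim M\lambda/Q+1\lesssim1 .
\]
Inserting these two bounds into \eqref{dual} proves the claim.

Finally, $\tau\ge|\theta^*|_\infty$ implies that the $j$th coordinate of $\hat\theta_\lambda-\theta^*$ has modulus at most $\min(|\Delta_j|,2\tau)$. Therefore
\[
|\hat\theta_\lambda-\theta^*|_q\le Q+2\tau(2k)^{1/q}\lesssim(M+s\mu)\lambda,
\]
which is \eqref{goal}.
\end{proof}

To compare with \cite{BRT}, take $q=2$, $\sigma=1$, and a vector $\theta^*$ with $s$ coordinates equal to $s^{-1/2}$. Theorem~\ref{net} gives an error of order $\sqrt{s(\log p)/n}+\db^2$. This tends to zero whenever $s\log p=o(n)$ and $\db\to0$. Outside \eqref{side}, the bound of \cite{BRT} is of order $s\sqrt{(\log p)/n}+s\db^2$.

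\section{Lower bounds}\label{sec:low}

Let $\mathcal P_q(R)$ be the set of models that satisfy (A1)--(A4) and (A6), with $\theta^*$ $s$-sparse and $|\theta^*|_\infty\le R$. In this section $u>1$ is arbitrary, and $c_0$ is a small enough constant depending on $u$. We call $\psi$ a \emph{lower bound} if
\[
\inf_{\hat T}\ \sup_{\mathcal P_q(R)}\Prob\big(|\hat T-\theta^*|_q\ge\psi\big)\ge1/4,
\]
where the infimum is over all estimators.

In the proofs we draw the fixed-design model at random. It is then enough that the average probability of error is at least $0.4$, and that the model belongs to the class with probability at least $0.9$. The second property will come from Lemma~\ref{random} in the appendix. That lemma gives $\|X_j\|\le4$. Dividing $Z$ by $4$ and multiplying $\theta^*$ by $4$ restores the normalization and changes only constants.

\subsection{Optimality of the rate}

\begin{theorem}\label{minimax}
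Let $1\le q\le\infty$, $s\ge2$, $p\ge Cs$ and $R\ge\sigma\sqrt{(\log p)/n}$. Assume that $s^{1-1/(q\vee2)}\sqrt{(\log p)/n}\le c$. Then a lower bound is
\[
c\,s^{1/q}\Big\{\sqrt{\frac{\log(p/s)}n}\,\big(\sigma+\db\sqrt s\,R\big)+\db^2R\Big\}.
\]
\end{theorem}

\begin{proof}
It suffices to treat the three terms separately. Let $N=\lfloor s/2\rfloor$.

Each design below satisfies the assumptions of Lemma~\ref{random} with $\Lambda=\mathrm{Id}$ and $\iota=C\sqrt{s(\log p)/n}$. The matrix $\Sigma$ is block diagonal with blocks of size at most two, so $\Sigma^{-1}$ is bounded on $\ell_q$. The vector $f$ of that lemma satisfies $|f|_q\lesssim s^{1/q}$, by our condition on $s$. Hence \eqref{rep} implies (A1).

\emph{Step 1: the term $\db^2R$.} Let $m=\lceil4/\db^2\rceil$. A \emph{step} is a symmetric variable with values $\pm m^{-1/2}$. Let $S$ and $S'$ be sums of $m-1$ steps, and let $d$ be one more step, all steps being independent. Put
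\[
z_1=S+d,\qquad z_2=S'+d,\qquad Y=R(S+S'+d).
\]
By exchangeability, $\E(d\mid S,z_2)=z_2/m$. Take $x_1=S+z_2/m$ and $x_2=z_2$. Given $x$, the error $z_1-x_1$ is centered and bounded by $\db$. Moreover $Y=Rx_1+R(1-1/m)x_2$.

Exchanging the roles of $z_1$ and $z_2$ gives a second representation of the same data, with the two coefficients swapped. In each row, use $N$ independent copies of this construction, and let $y_i$ be the sum of their responses. Fill the other columns with standard normal variables observed without error. The two representations give the same law to $(y,Z)$, and their parameters differ by $R/m$ in $2N$ coordinates.

\emph{Step 2: the term $\sigma$.} By \cite[Lemma 4.10]{M}, there is a subset of $\{0,1\}^{p-N}$ of log-cardinality at least $cN\log(p/s)$ whose elements have $N$ ones and mutual Hamming distances at least $N/2$. Let $\beta$ be $\alpha$ times a uniform element of this set. Let $G_0$ and $G$ be independent standard normal matrices with $N$ and $p-N$ columns.

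Take $X=Z=(G_0,G)$, $\theta^*=(0,\beta)$ and normal $\xi$. The mutual information between $\beta$ and the data is at most $nN\alpha^2/(2\sigma^2)$. Fano's inequality gives the lower bound $cs^{1/q}\alpha$ for $\alpha=c\sigma\sqrt{\log(p/s)/n}$.

\emph{Step 3: the term $\db\sqrt sR$.} Now put $t=-G\beta/(NR\db)$, and take
\[
X=(G_0+\db\,t\one^T,\,G),\qquad\theta^*=(R\one,\beta),\qquad\xi=0 .
\]
Then $y=RG_0\one$. Let $Z=(G_0+\db U,G)$, where the $U_{ij}$ are conditionally independent unbiased roundings of $t_i$ to the two nearest points of $\mathbb Z+\frac12$. The errors are centered and bounded by $\db$. Each $t_i$ is normal with variance $\gamma^2=\alpha^2/(NR^2\db^2)$.

Write $H$ for entropy. We have $H(U_{ij}\mid t_i)\ge\log2-4\gamma^2$. The integer $|U_{ij}|-\frac12$ has mean $a=\E(|t_i|-\frac12)_+\lesssim\gamma^4$. Its entropy is therefore at most that of a geometric law, namely $\log(1+a)+a\log(1+1/a)\le2\sqrt a$. So $H(U_{ij})\le\log2+C\gamma^2$.

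By subadditivity of entropy, the mutual information between $\beta$ and the data is at most $CnN\gamma^2$. Fano's inequality applies with $\alpha=c\db R\sqrt{N\log(p/s)/n}$. The rows of $X$ have covariance within $O(\alpha/R)$ of the identity, as Lemma~\ref{random} requires.
\end{proof}

On $\mathcal P_q(R)$ we have $|\theta^*|_2\le\sqrt sR$. Hence Theorem~\ref{conic} for $q=1$ and Theorem~\ref{net} for $q\ge2$ are minimax optimal in the range of Theorem~\ref{minimax}, up to the difference between $\log p$ and $\log(p/s)$.

\subsection{The side condition cannot be dropped for $1<q<2$}

\begin{theorem}\label{fail}
Fix $1<q<2$, $\e\in(0,1)$, $\sigma=2$ and $0<\db\le c$. For all large multiples $s$ of $3$, there are $n$, $p\ge2n$ and $R$ such that every model in $\mathcal P_q(R)$ has $r_0\lesssim\db^2R$, while
\[
c\,s^{1/q}\,\db^{4/(q+1)}R
\]
is a lower bound. Thus no estimator satisfies \eqref{old} under (A1)--(A4) alone, and the factor $b^{-(q-1)/(q+1)}$ in \eqref{t1b}, with $b=\db^2$, is of optimal order.
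\end{theorem}

The construction has three ingredients. Two models disagree on a block of columns of small norm. Each model contains one very weak column that secures (A1) for it. That column would also refute the other model, but its effect is cancelled by coefficients too small to be detected. This last device is familiar from lower bounds for confidence intervals \cite{CG}.

\begin{proof}
Write $s=3N$ and set
\[
m=\lceil4/\db^2\rceil,\quad\nu=m^{-2/(q+1)},\quad k=\lceil N\nu^q\rceil,\quad\phi=\sqrt m\,s^{1/2-1/q},\quad n=\lceil m^2s\log s\rceil .
\]
Take $p=N+k+2+N^3$ and, before the rescaling by $4$, $R=N^{-1/2}$. Limits are taken as $s\to\infty$ with $m$ fixed. Since $q<2$, $\phi$ tends to zero at a polynomial rate. Also $\mu\lesssim R/m$, which gives $r_0\lesssim\db^2R$. We describe one row; the rows will be independent given $\theta^*$.

\emph{Step 1: the visible variables.} Under a reference law $\Prob_0$, let the following be independent:
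\begin{itemize}
\item standard normal vectors $A\in\R^N$ and $A'\in\R^k$, and a standard normal variable $G$;
\item symmetric signs $U_0$ and $U_1$;
\item steps $d_{jl}=\pm m^{-1/2}$, for $j\le N$ and $l\le m$.
\end{itemize}
Put $S^0_j=\sum_{l<m}d_{jl}$ and $S^1_j=S^0_j+d_{jm}$. For a vector $v$ of length $l$, write $\bar v=l^{-1/2}\sum_jv_j$. Define
\[
Y=\bar A+\bar S^0,\qquad I_h=2\bar A+\bar S^h+G\quad(h=0,1).
\]
The actual law has density
\begin{equation}\label{dens}
\frac{\exp(\phi U_1I_1)}{\E_0\exp(\phi I_1)}\,\Big(1+\tfrac12U_0\tanh(2\phi I_0)\Big)
\end{equation}
with respect to $\Prob_0$. The first $N+k+2$ observed covariates form the vector
\[
z=\Big(A+S^1,\ \ \sqrt\nu\,\big\{A'+(\bar A-\bar A')\one/\sqrt k\big\},\ \ U_0/\sqrt m,\ \ U_1/\sqrt m\Big).
\]
We call its first two parts block I and block II.

\emph{Step 2: two representations.} For $h=0,1$, let
\[
\F_h=\sigma(A,A',G,S^h,U_{1-h}),\qquad x^h=\E(z\mid\F_h).
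\]
Let $\theta^0$ equal $N^{-1/2}$ on block I and zero elsewhere. Let $\theta^1$ equal $(1-1/m)N^{-1/2}$ on block I, $1/(m\sqrt{\nu k})$ on block II, and zero elsewhere. For large $s$, the value on block II lies in $[R/2,R]$. Put $v_h=\E(Y\mid\F_h)-(x^h)^T\theta^h$.

Given $\F_0$, the density \eqref{dens} factorizes. So $d_{1m},\dots,d_{Nm},U_0$ are conditionally independent, and $|\E(d_{jm}\mid\F_0)|\le\phi/(m\sqrt N)$. The variable $Y$ is $\F_0$-measurable. Hence $|v_0|\le\phi/m$.

Given $\F_1$, the only random coordinate of $z$ is $U_1/\sqrt m$. The sign $U_1$ has conditional mean $\tanh(\phi I_1)$ and is conditionally independent of $Y$. By exchangeability of the steps,
\[
\E_0(Y\mid\F_1)=\bar A+(1-1/m)\bar S^1=(x^1)^T\theta^1 .
\]
Under $\Prob_0(\cdot\mid\F_1)$, the centered version of $Y$ is $m^{-1/2}$-sub-gaussian. The actual conditional law is obtained by reweighting with the second factor of \eqref{dens}. This factor lies in $[1/2,3/2]$ and is a $\phi$-Lipschitz function of $Y$. Therefore $|v_1|\le2\phi/m$, and $Y-\E(Y\mid\F_1)$ is conditionally $Cm^{-1/2}$-sub-gaussian.

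In both cases, given $\F_h$, the coordinates of $z-x^h$ are independent, centered, bounded by $2m^{-1/2}\le\db$, and independent of $Y$.

\emph{Step 3: hiding the remainder $v_h$.} Split the last $N^3$ coordinates into $N$ groups of size $N^2$. Let $\beta$ have one entry $n^{-1/2}$ in each group, at independent uniform positions, and zeros elsewhere. Put
\[
\gamma^2=|\beta|_2^2=N/n,\qquad t=(1+\gamma^{-2})v_h .
\]
Then $|t|\lesssim m\phi\log s\to0$. With new standard normal variables $e\in\R$ and $g^0\in\R^{N^3}$, set
\[
y=Y+e,\qquad g=g^0+(e+t)\beta .
\]
The covariates $g$ are observed without error.

Given $(\F_h,\beta,g)$, the variable $e$ is independent of $(z,Y)$. It is normal, with variance at most $1$ and mean
\[
\frac{\beta^T(g-t\beta)}{1+\gamma^2}=\frac{\beta^Tg}{1+\gamma^2}-v_h .
\]
Condition on these quantities in every row. We obtain a model with deterministic rows $(x^h,g)$ and parameter $\theta^*=(\theta^h,\beta/(1+\gamma^2))$. For small $\db$, it satisfies (A2)--(A4) and (A6). The parameter is $s$-sparse and bounded by $R$.

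The law of the $n$ pairs $(z,y)$ does not depend on $h$. Now condition on the variables of Step~1 and on $e$, and regard $e$ and $t$ as vectors in $\R^n$. The chi-square divergence of the law of the last $N^3$ columns from the standard normal law is
\[
\E\exp\big(|e+t|_2^2\,\beta^T\beta'\big)-1=\Big(1+\frac{\exp(\|e+t\|^2)-1}{N^2}\Big)^N-1,
\]
where $\beta'$ is an independent copy of $\beta$. This tends to zero on the event $\{\|e+t\|\le2\}$, whose probability tends to one. So the laws of the data under $h=0$ and $h=1$ are at total variation distance $o(1)$.

On block II, the two parameters are at $\ell_q$-distance at least
\[
k^{1/q}R/2\gtrsim\nu s^{1/q}R\gtrsim\db^{4/(q+1)}s^{1/q}R .
\]
It only remains to check (A1).

\emph{Step 4: the sensitivity.} Fix $h$ and $\beta$. Let $\Lambda$ be diagonal, with entries $\sqrt\nu$ on block II, $s^{1/2-1/q}$ at the coordinate of $U_h$, $m^{-1/2}$ at the coordinate of $U_{1-h}$, and $1$ elsewhere. In the rescaled row $\Lambda^{-1}(x^h,g)$, the coordinate of $U_h$ equals $\tanh(2\phi I_0)/(2\phi)$ if $h=0$, and $\tanh(\phi I_1)/\phi$ if $h=1$. In both cases it is bounded by $|I_h|$ and differs from $I_h$ by $o(1)$ in $L^2(\Prob_0)$.

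The density \eqref{dens} tends to $1$ in $L^2(\Prob_0)$. By the Cauchy--Schwarz inequality, it changes $\psi_2$-norms by a bounded factor, and second moments of unit marginals by $o(1)$ uniformly. So the rescaled row has unit marginals of bounded $\psi_2$-norm. For large $s$, its second moment matrix is within $C/m$ in operator norm of the matrix $\Sigma$ defined as follows.

Consider the three unit vectors given by the normalized indicators of block I, of block II, and of the coordinate of $U_h$. On their span, $\Sigma$ is the covariance under $\Prob_0$ of $(\bar A+\bar S^1,\bar A,I_1)$, namely
\[
\begin{pmatrix}2&1&3\\1&1&2\\3&2&6\end{pmatrix},\qquad\text{with inverse}\qquad\begin{pmatrix}2&0&-1\\0&3&-1\\-1&-1&1\end{pmatrix}.
\]
On the orthogonal complement, $\Sigma$ is $2\,\mathrm{Id}$ within block I and $\mathrm{Id}$ elsewhere.

Lemma~\ref{random} applies with $V$ the first $N+k+2$ coordinates and $\iota=C/m$. Let $\Delta$ be as in that lemma. From $|\Lambda\Delta_T|_2\lesssim\sqrt s$, the coordinates of $\Delta_T$ outside block II have $\ell_q$-norm $O(s^{1/q})$.

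The zero in the inverse matrix shows that the rows of $\Sigma^{-1}$ indexed by block II are supported on block II and the coordinate of $U_h$. So \eqref{rep} gives, for large $s$,
\[
\sqrt\nu\,|\Delta_{\rm II}|_2\lesssim\sqrt{k/\nu}+s^{1/q-1/2}+\sqrt s/m\lesssim\sqrt{k/\nu}.
\]
Here we used $q>1$ and $k/\nu\ge N\nu^{q-1}\ge N/m^2$. Finally,
\[
|\Delta_{\rm II}|_q\le k^{1/q-1/2}|\Delta_{\rm II}|_2\lesssim k^{1/q}/\nu\lesssim s^{1/q}.
\]
This proves (A1), with a constant $c_0$ that does not depend on $\db$.
\end{proof}

\section*{Appendix: Auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{design}]
We use a noiseless Lasso problem, whose link with compatibility constants is studied in \cite{B,vdG}. Inequality (ii) resembles the conditions of \cite{JN}.

For $|J|\le s$ and a vector of signs $a$ supported on $J$, let
\[
\Phi(w)=\tfrac12\|Xw\|^2-u\,a^Tw+|w_{J^c}|_1 .
\]
By (A1), no non-zero vector of $\ker X$ lies in $C_J(u)$. So the convex function $\Phi$ tends to infinity along every ray from the origin, and it has a minimizer $w$. Optimality gives $|\Psi w|_\infty\le u$, and $\Phi(w)\le0$ gives $w\in C_J(u)$. Hence $|w_J|_1\le s^{1-1/q}|w|_q\le us/c_0$, and $\min\Phi\ge-u^2s/c_0$.

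To prove (i), let $a$ be the signs of $v_J$, and optimize the inequality $\Phi(tv)\ge-u^2s/c_0$ over $t>0$.

To prove (ii), take $|J|=s$. Averaging over the signs shows that some $a$ has $\|Xa\|^2\le s$. For this $a$, $\Phi(w)\le\Phi(a)\le-us/2$, and so
\[
u|w_J|_1-|w_{J^c}|_1\ge us/2 .
\]
In particular $|w|_1\ge s/2$, which gives $\kappa_1(s,u)\le2u/s$. Moreover, if $|v|_1\le s/2$, then $w+v$ and $w-v$ both lie in $C_J(u)$. Therefore
\[
|v|_q\le\tfrac12(|w+v|_q+|w-v|_q)\le(M/c_0)(u+|\Psi v|_\infty).
\]
Rescaling an arbitrary $v$ so that $|v|_1=s/2$ gives (ii).

By (ii), the linear form $(\Psi x,x)\mapsto v^Tx$ is bounded by $CM|v|_{q'}(|\Psi x|_\infty+|x|_1/s)$. Its Hahn--Banach extension to $\R^p\times\R^p$ is a pair $(\omega_v,e_v)$ as in (iii).

Finally, let $p\ge2n$, and let $P$ be the orthogonal projector onto the kernel of the first $2n$ columns of $X$. Its trace is at least $n$, so some $P_{jj}\ge1/2$. The $j$th column $v$ of $P$, padded with zeros, has $\Psi v=0$, $|v|_q\ge1/2$ and $|v|_1\le\sqrt{2n}$. By (ii), $s\lesssim M\sqrt n$.
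\end{proof}

\begin{proof}[Proof of Lemma~\ref{stoch}]
The $\zeta_i$ are independent and $(\sigma+\sigma_*|\theta^*|_2)$-sub-gaussian. Each coordinate in \eqref{s1} and \eqref{s2}, as well as $\|\zeta\|^2-\E\|\zeta\|^2$, is a centered average of independent terms. These terms are built from sub-gaussian variables and products of two such variables. The inequalities of Hoeffding and Bernstein \cite[Chapter 2]{V}, a union bound and $\mu\le1$ give \eqref{s1} and \eqref{s2}.

Next, for each $k\le p$ and each pair of supports of size $k$, apply the same inequalities on $1/4$-nets of the corresponding unit spheres. For the first argument below, the sphere is taken in the span of the selected columns of $X$. There are at most $(9p)^{2k}$ pairs of points. With the required probability, for all $k$ and all $k$-sparse vectors,
\begin{align*}
|\langle X\omega,Wv\rangle|&\lesssim\sigma_*\sqrt k\,\mu\,\|X\omega\|\,|v|_2,\\
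|\langle Wv,Wv'\rangle-v^TDv'|&\lesssim\sigma_*^2(\sqrt k\,\mu+k\mu^2)\,|v|_2|v'|_2 .
\end{align*}

We pass to general vectors by Maurey's sampling argument, as in \cite{O}. For $v\ne0$, let $v^\circ$ be the average of $k$ independent vectors, each equal to $|v|_1\operatorname{sign}(v_j)$ times the $j$th basis vector with probability $|v_j|/|v|_1$. Then $v^\circ$ is $k$-sparse, $\E v^\circ=v$, and
\[
\E|v^\circ|_2^2\le|v|_2^2+|v|_1^2/k,\qquad\E\|Xv^\circ\|^2\le\|Xv\|^2+|v|_1^2/k .
\]
Apply the two bilinear bounds to independent samples of this kind, and take expectations over the sampling. The choice $k=\lceil|v|_1^2/|v|_2^2\rceil$ gives \eqref{s3} and \eqref{s4}.
\end{proof}

\begin{lemma}\label{random}
Let $X=\tilde X\Lambda$, where $\Lambda$ is diagonal with entries in $(0,1]$. Assume the following.
\begin{itemize}
\item The rows of $\tilde X$ are i.i.d., and their unit marginals have $\psi_2$-norm bounded by an absolute constant.
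\item Their second moment matrix is within $\iota$ in operator norm of a matrix $\Sigma$ with spectrum in $[1/6,9]$, where $\sqrt{s(\log p)/n}\le\iota\le c$.
\item The matrices $\Lambda$ and $\Sigma$ agree with the identity outside $V\times V$, where $|V|\le s$ and $\sum_{j\in V}\Lambda_{jj}^{-2}\le2s$.
\end{itemize}
Then, with probability at least $0.9$, we have $\max_j\|X_j\|\le4$ and the following holds. For every $\Delta\in C_J(u)$ with $|J|\le s$ and $|\Psi\Delta|_\infty\le1$, there is a set $T\supset V$ with $|T|\le2s$ such that
\begin{equation}\label{rep}
|\Delta|_q\lesssim|\Delta_T|_q,\qquad|\Lambda\Delta_T|_2\lesssim\sqrt s,\qquad\Lambda\Delta_T=\Sigma^{-1}(\Lambda^{-1}a+f).
\end{equation}
Here $a$ and $f$ are supported on $T$, $|a|_\infty\le1$ and $|f|_2\lesssim\iota\sqrt s$. The constants depend only on $u$.
\end{lemma}

\begin{proof}
Put $E=\tilde X^T\tilde X/n-\Sigma$. Bernstein's inequality and the net argument above show that, with probability at least $0.9$, $|v^TEv'|\lesssim\iota|v|_2|v'|_2$ for all $2s$-sparse $v$ and $v'$. This gives the bound on the columns.

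Let $T$ consist of $V$ and the $s$ largest coordinates of $\Delta$ outside $V$. Then $T$ contains $s$ largest coordinates of $\Delta$. The cone condition therefore gives $|\Delta_{T^c}|_q\le s^{1/q-1}|\Delta|_1\le(1+u)|\Delta_T|_q$. By the Cauchy--Schwarz inequality, it also gives
\[
|\Delta|_1\le(1+u)|\Delta_T|_1\lesssim\sqrt s\,|\Lambda\Delta_T|_2 .
\]
The identity in \eqref{rep} holds with $a=(\Psi\Delta)_T$ and $f=-(E\Lambda\Delta)_T$. Split $\Delta_{T^c}$ into successive blocks of $s$ coordinates, in decreasing order of modulus. This gives
\[
|f|_2\lesssim\iota\big(|\Lambda\Delta_T|_2+|\Delta|_1/\sqrt s\big)\lesssim\iota|\Lambda\Delta_T|_2 .
\]
Since $|\Lambda^{-1}a|_2\lesssim\sqrt s$ and $\iota$ is small, the identity implies $|\Lambda\Delta_T|_2\lesssim\sqrt s$. Hence $|f|_2\lesssim\iota\sqrt s$.
\end{proof}

\end{document}
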